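\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Short proofs for multiple paths and equibipartite forests]
{Short Proofs for the Tur\'an Numbers of Multiple Paths and
Equibipartite Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\ex(n,H)$ for the largest size of an $H$-free graph of order $n$,
and $k\cdot P_l$ for the union of $k$ disjoint paths of order $l$.
Bushaw and Kettle found $\ex(n,k\cdot P_l)$ and the unique extremal graph
for $k\geq2$, $l\geq4$ and $n$ beyond a threshold of order
$kl^{3/2}2^l$. We give a short proof of their theorem, valid for all
$n\geq kl^3$. It quotes only the Erd\H{o}s--Gallai bound for a single
path, and needs no separate structural analysis for $k=2$. The same
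method recovers their theorem on equibipartite forests.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. Graphs are finite and simple, and a graph is
\emph{$H$-free} if it has no subgraph, induced or otherwise, isomorphic to
$H$. The path, the complete graph and the edgeless graph of order $m$ are
$P_m$, $K_m$ and $E_m$, while $M_m$ has $m$ vertices and
$\lfloor m/2\rfloor$ disjoint edges. We use $+$ for the join of two
graphs, $k\cdot H$ for $k$ disjoint copies of $H$, and $e(G)$ for the
number of edges of $G$. For $X\subseteq V(G)$, let $d(X)$ be the sum of
the degrees in $G$ of the vertices of $X$, so that
$d(X)\geq e(G)-e(G-X)$. Finally, put
\[
f(n,a)=\binom a2+a(n-a)=an-\binom{a+1}2 .
\]
This counts the edges of $K_n$ meeting $a$ given vertices, and hence
$f(n,a+b)=f(n,a)+f(n-a,b)$.

The Tur\'an number $\ex(n,H)$ is the greatest value of $e(G)$ over
$H$-free graphs $G$ of order $n$, and the graphs attaining it are called
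\emph{extremal}. It was found for triangles by Mantel, for all cliques by
Tur\'an \cite{Turan}, and for several disjoint copies of a clique, with
$n$ large, by Simonovits \cite{Sim}. The study of paths goes back to
Erd\H{o}s and Gallai \cite{EG}. Following work of Gorgol \cite{Gorgol},
Bushaw and Kettle \cite{BK} determined $\ex(n,k\cdot P_l)$ for large $n$,
and Lidick\'y, Liu and Palmer \cite{LLP} went on to allow paths of
different orders.

Our purpose is to give a simpler proof of the main theorem of \cite{BK},
which concerns $l\geq4$. The hard part of the original proof is to locate
the vertices which form the clique of the extremal graph. We show that one
may just take the vertices of largest degree, and that a single
well-chosen path certifies that all these degrees are large. Section
\ref{sec:three} treats $P_3$ as a warm-up, and Section \ref{sec:long}
contains the main proof. In Section \ref{sec:forests} we apply the method
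to equibipartite forests, using the Erd\H{o}s--S\'os bound recalled in
Section \ref{sec:ES}. No result of \cite{BK} is assumed.

\section{Extremal Numbers for Unions of Paths}

Both proofs in this section start from an observation used in \cite{BK}:
deleting a $P_l$ from a $k\cdot P_l$-free graph leaves a
$(k-1)\cdot P_l$-free graph, so in an extremal graph every $P_l$ meets
many edges.

\subsection{Paths on Three Vertices}
\label{sec:three}

The next result and, up to rearrangement, its proof are from \cite{BK}.
It is not needed later.

\begin{thm}\label{thm:three}
For $k\geq1$ and $n\geq7k$, the only extremal graph for $k\cdot P_3$ is
$K_{k-1}+M_{n-k+1}$.
\end{thm}

\begin{proof}
Every $P_3$ in this graph meets the clique $K_{k-1}$, so the graph is
$k\cdot P_3$-free. The case $k=1$ is clear. Let $k\geq2$, let $G$ be
extremal, and take a $P_3$ in $G$. By induction, the number of edges
meeting this path is at least
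\[
e(K_{k-1}+M_{n-k+1})-e(K_{k-2}+M_{n-k-1})=n+2k-4\geq9k-4 .
\]
So one of its vertices, $u$, has degree at least $3k-1$. As $u$ has two
neighbours outside any set of $3(k-1)$ vertices, $G-u$ is
$(k-1)\cdot P_3$-free. By induction again,
$e(G)\leq n-1+e(K_{k-2}+M_{n-k+1})$, with equality only if
$G\cong K_{k-1}+M_{n-k+1}$.
\end{proof}

The remaining values of $n$ have since been settled; see \cite{YZ3}.

\subsection{Paths on Four or More Vertices}
\label{sec:long}

For longer paths, the role of $u$ is played by several vertices, any two
of which have many common neighbours. We find them with the following
variant of \cite[Lemma 2.3]{BK}, proved by the familiar device of deleting
a vertex from each bad set. For paths we need only $j=2$.

\begin{lem}\label{lem:common}
Let $G$ have order $n$, let $X\subseteq V(G)$, and let $j,s,q$ be positive
integers with $j\leq s$. If $d(X)>(s-1)n+q\binom{|X|}{j}$, then $X$
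contains $s$ vertices, any $j$ of which have at least $q$ common
neighbours.
\end{lem}

\begin{proof}
Suppose not. Call a $j$-subset of $X$ \emph{bad} if it has fewer than $q$
common neighbours, and let $b(v)$ count the bad sets inside the
neighbourhood $N(v)$. Deleting a vertex from each of these leaves a subset
of $N(v)\cap X$ containing no bad set, so $|N(v)\cap X|\leq s-1+b(v)$.
Summing over $v\in V(G)$ gives $d(X)\leq(s-1)n+q\binom{|X|}j$, a
contradiction.
\end{proof}

Our only outside tool is the bound of Erd\H{o}s and Gallai \cite{EG}.

\begin{thm}\label{thm:EG}
For $l\geq2$, a $P_l$-free graph of order $m$ has at most $(l-2)m/2$
edges.
\end{thm}

Here is the theorem of Bushaw and Kettle, with a wider range of $n$.

\begin{thm}\label{thm:main}
Let $k\geq2$, $l\geq4$ and $n\geq kl^3$. Write $l=2s+c$ with
$c\in\{0,1\}$, and let $t=ks-1$. Then
\[
\ex(n,k\cdot P_l)=\binom t2+t(n-t)+c .
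\]
The only extremal graph is the graph $G(n,k,l)$ formed from $K_t+E_{n-t}$
by placing $c$ edges inside $E_{n-t}$.
\end{thm}

The hypothesis in \cite{BK} is
$n\geq2l+2kl(\lceil l/2\rceil+1)\binom ls$. This implies ours, because
$2(\lceil l/2\rceil+1)>l$ and $\binom ls\geq l$.

\begin{remark*}
Most of the proof in \cite{BK} is spent on $k=2$, where the sets with many
common neighbours are assembled into a hypergraph whose intersections are
analysed by cases. The argument of \cite{LLP} also treats two paths
separately, through a reduction to large minimum degree and a chain of
structural claims. Step 2 below replaces these analyses, and is the new
part of our proof. The count in Step 1, and the paths exhibited in Step 3,
follow \cite{BK} and \cite{LLP}.

For even $l$ the theorem can also be deduced from the deeper results on
connected graphs without long paths in \cite{Kop,BGLS}, as is noted in
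\cite{BK}. By that route Yuan and Zhang \cite{YZ} settled even $l$ for
every $n$. Dong, Ning, Yuan and Zhang \cite{DNYZ} did the same for two odd
paths, using a stability theorem for long cycles.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A path in $G(n,k,l)$ with $a$ vertices in $K_t$ has at most $a+1+c$ other
vertices. So every $P_l$ uses at least $s$ vertices of $K_t$, and
$G(n,k,l)$ is $k\cdot P_l$-free.

Now let $G$ be a $k\cdot P_l$-free graph of order $n$ with
$e(G)\geq f(n,t)+c$. We prove that $G\cong G(n,k,l)$, assuming the theorem
for $k-1$ if $k\geq3$. Put $r=t-s$, and note that $n\geq kl^3$ gives
\begin{equation}\label{eq:n}
\frac n2-s^2>kl\binom l2 .
\end{equation}

Call two vertices \emph{linked} if they have at least $kl$ common
neighbours. We shall describe copies of $k\cdot P_l$ by naming some of
their vertices and leaving gaps, written $\ast$, for the others. Each gap
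will lie between two linked vertices, or at the end of a path next to a
member of a linked pair. Once all named vertices are fixed, the gaps can
be filled one by one, since each has at least $kl$ candidates and fewer
than $kl$ vertices are in use. In particular, any $s$ pairwise linked
vertices $u_1,\dots,u_s$ not named elsewhere supply one of the $k$ paths:
take $\ast\,u_1\ast u_2\ast\cdots\ast u_s$, followed by one more gap if
$l$ is odd.

\medskip\noindent
\emph{Step 1. If $|X|\geq s$ and $G-X$ is $(k-1)\cdot P_l$-free, then}
\begin{equation}\label{eq:heavy}
d(X)\geq\left(s-\tfrac12\right)n-s^2 .
\end{equation}
Padding $G-X$ with isolated vertices, we have
\[
e(G-X)\leq\ex\bigl(n-s,(k-1)\cdot P_l\bigr)
\leq f(n-s,r)+\binom s2+\frac n2 .
\]
For $k\geq3$ the second inequality holds by induction, as
$n-s\geq(k-1)l^3$. For $k=2$ its right side equals $(s-1)(n-s)+n/2$, so it
holds by Theorem \ref{thm:EG}. Subtracting from
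$e(G)\geq f(n,s)+f(n-s,r)$ gives \eqref{eq:heavy}.

\medskip\noindent
\emph{Step 2. There is a set $A$ of $t$ pairwise linked vertices.}

Let $B$ consist of $r$ vertices of largest degree in $G$. As
$n-r>s(s+1)$,
\[
e(G-B)\geq f(n,t)-f(n,r)=s(n-r)-\binom{s+1}2
>\left(s-\tfrac12\right)(n-r),
\]
so $G-B$ contains a $P_l$ by Theorem \ref{thm:EG}. Step 1 applies to the
vertex set of this path. Hence, by \eqref{eq:n} and Lemma
\ref{lem:common}, the path contains a set $U$ of $s$ pairwise linked
vertices.

Since $U$ would complete any $(k-1)\cdot P_l$ in $G-U$ to a $k\cdot P_l$,
Step 1 applies to $U$ as well. Thus any two vertices of $U$ have degree
sum at least $d(U)-(s-2)n\geq3n/2-s^2$. By the choice of $B$, the same is
true of any two vertices of $A=B\cup U$. They therefore have at least
$n/2-s^2>kl$ common neighbours.

\medskip\noindent
\emph{Step 3. Counting the edges.}

As $|A|=(k-1)s+(s-1)$, we cannot describe a $P_l$ that names at most $s-1$
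vertices of $A$, for the rest of $A$ would supply $k-1$ further paths. For
a component $C$ of $G-A$, let $m(C)$ be the number of edges of $G$ meeting
$C$. We claim that
\begin{equation}\label{eq:comp}
m(C)<t|C|\qquad\text{whenever }|C|\geq2+c .
\end{equation}
If $C$ sends no edge to $A$, then, $C$ being $P_l$-free, Theorem
\ref{thm:EG} gives $m(C)\leq(s-\frac12)|C|<t|C|$. Otherwise let $v$ be any
vertex of $C$ with a neighbour $a_1\in A$. No path $Q$ of order $2+c$ in
$C$ ends at $v$, since with further vertices $a_i\in A$ we would get the
$P_l$
\[
Q\,a_1\ast a_2\ast\cdots\ast a_{s-1}\ast{}.
\]
Hence $c=1$ and $C$ is a star with centre $v$. In particular, only the
centre has neighbours in $A$, and $m(C)\leq t+|C|-1<t|C|$. This proves
\eqref{eq:comp}.

Each remaining component is a vertex, with $m(C)\leq t$, or, if $c=1$, an
edge, with $m(C)\leq2t+1$. An edge with $m(C)\geq2t$ has an end adjacent
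to all of $A$. There is at most one such edge, since two of them, $vv'$
and $ww'$, with $v$ and $w$ adjacent to all of $A$, would give the $P_l$
\[
v'\,v\,a_1\ast a_2\ast\cdots\ast a_{s-1}\,w\,w' .
\]
Consequently
\[
e(G)=e(G[A])+\sum_C m(C)\leq\binom t2+t(n-t)+c .
\]
By assumption equality holds. This forces $A$ to be a clique joined to
every other vertex, and $G-A$ to have exactly $c$ edges. That is,
$G\cong G(n,k,l)$.
\end{proof}

One more use of Theorem \ref{thm:EG} shows that $n\geq5kl^2$ also
suffices. In Step 2 we only need to order $U$ so that \emph{consecutive}
vertices are linked. Suppose that the vertex set $X$ of our path contains
no such sequence of $s$ vertices. If $v$ has $p\geq s$ neighbours in $X$,
then at most $(s-2)p/2$ pairs of them are linked, so the number $b(v)$ of
unlinked pairs among them is at least $p(p-s+1)/2\geq s(p-s+1)/2$. Hence
$|N(v)\cap X|\leq s-1+2b(v)/s$ for every $v$, and
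\[
d(X)\leq(s-1)n+\frac2s\,kl\binom l2\leq(s-1)n+2kl^2 .
\]
This contradicts \eqref{eq:heavy} when $n\geq5kl^2$. The proof otherwise
needs only $n-s\geq5(k-1)l^2$, $n-r>s(s+1)$ and $n/2-s^2\geq kl$, all of
which hold. Bushaw and Kettle conjectured that a threshold of order $kl$
is enough. This is known for even $l$ \cite{YZ}; our bound is within a
factor of order $l$ of it for all $k$ and $l$.

\section{Forests}

The other principal result of \cite{BK} yields to the same three steps,
once Theorem \ref{thm:EG} is replaced by its counterpart for trees.

\subsection{The Erd\H{o}s--S\'os Bound}
\label{sec:ES}

The following statement was conjectured by Erd\H{o}s and S\'os, and
appears in \cite{BK} as a hypothesis.

\begin{thm}\label{thm:ES}
If $T$ is a tree of order $p\geq2$, then a $T$-free graph of order $m$ has
at most $(p-2)m/2$ edges.
\end{thm}

A proof was found in 2026 by GPT-6 Astra; see the preprints of Riordan and
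Scott \cite{RS} and Wood \cite{Wood}. A reader who prefers to keep it as a
hypothesis will obtain the conditional theorem of \cite{BK}.

\subsection{Equibipartite Forests}
\label{sec:forests}

Following \cite{BK}, call a forest \emph{equibipartite} if the two colour
classes of each component have equal size.

\begin{thm}\label{thm:forest}
Let $H$ be a disconnected equibipartite forest of order $2l$, let $t=l-1$,
and let $n\geq l^3+l2^l$. The only extremal graph for $H$ is
$K_t+E_{n-t}$ if $H$ has a perfect matching, and $E_t+E_{n-t}$ if it has
none.
\end{thm}

\begin{remark*}
In \cite{BK} this is obtained for $n\geq3l^2+32l^5\binom{2l}l$. The next
lemma, which explains the two cases, is deduced there from Hall's theorem.
We give a direct count.
\end{remark*}

\begin{lem}\label{lem:cover}
An equibipartite tree $T$ with no perfect matching has a set of fewer than
$|T|/2$ vertices which meets every edge and spans exactly one.
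\end{lem}

\begin{proof}
Let $X,Y$ be the colour classes. For an edge $xy$ with $x\in X$, let
$T_x\ni x$ and $T_y\ni y$ be the vertex sets of the components of $T-xy$,
and give $xy$ the integer weight
\[
\delta(xy)=|X\cap T_x|-|Y\cap T_x|=|Y\cap T_y|-|X\cap T_y| .
\]
For fixed $x$ the sets $T_y$ partition $V(T)\setminus\{x\}$, so the
weights at $x$ sum to $|Y|-(|X|-1)=1$. The same holds at each $y\in Y$. If
no weight were negative, the edges of weight $1$ would form a perfect
matching. So some $\delta(xy)$ is negative, and then
$(X\cap T_x)\cup(Y\cap T_y)$, which has size $|Y|+\delta(xy)$, is the
required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
The graph $K_t+E_{n-t}$ has no $l$ disjoint edges, and a copy of $H$ in
$E_t+E_{n-t}$ would need $l$ vertices on each side. So in each case the
stated graph is $H$-free. Let $G$ be extremal; then $e(G)\geq t(n-t)$.

Let $T$ be a smallest component of $H$, of order $2s\leq l$, let $H'$ be
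the rest of $H$, and put $r=t-s$. We have $\ex(n,H')\leq rn$, by Theorem
\ref{thm:ES} if $H'$ is a tree and by induction on the number of
components otherwise. Hence
\begin{equation}\label{eq:heavy2}
d(X)\geq t(n-t)-rn=sn-t^2\qquad\text{whenever $G-X$ is $H'$-free.}
\end{equation}

Let $B$ consist of $r$ vertices of largest degree. Then
$e(G-B)\geq sn-t^2>(s-1)n$, so $G-B$ contains a copy of $T$, whose vertex
set satisfies \eqref{eq:heavy2}. As $n-t^2>l2^l\geq2l\binom{2s}s$, Lemma
\ref{lem:common} with $j=s$ gives a set $U$ of $s$ vertices in this copy
with at least $2l$ common neighbours. Since $T\subseteq K_{s,s}$, the
graph $G-U$ is $H'$-free. By \eqref{eq:heavy2}, every vertex of $U$, and
so every vertex of $A=B\cup U$, has degree at least $n-t^2$. Thus the $t$
vertices of $A$ have at least $n-t^3\geq2l$ common neighbours.

No copy of $T$ has fewer than $s$ vertices in $A$, since otherwise the
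unused vertices of $A$ and their unused common neighbours would contain
$K_{l-s,l-s}\supseteq H'$. Let $Z$ be the set of non-isolated vertices of
$G-A$. Then $G[Z]$ is $T$-free, and has at most $(s-1)|Z|$ edges.
Moreover, each $v\in Z$ has fewer than $s-1$ neighbours in $A$. If not,
take an edge $vw$ of $G-A$, and a leaf $y$ of $T$ with neighbour $x$. Send
$x$ to $v$, $y$ to $w$, the rest of the colour class of $y$ to neighbours
of $v$ in $A$, and the rest of the class of $x$ to unused common
neighbours of $A$. This copy of $T$ has only $s-1$ vertices in $A$, a
contradiction. As $2s-3\leq t-2$, we conclude that
\begin{align*}
e(G)&\leq e(G[A])+t(n-t-|Z|)+(2s-3)|Z|\\
&\leq e(G[A])+t(n-t)-2|Z| .
\end{align*}

If $H$ has a perfect matching, extremality now forces $Z=\emptyset$ and
$G\cong K_t+E_{n-t}$. If not, apply Lemma \ref{lem:cover} to a component
with no perfect matching, and add one colour class from each other
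component. This gives at most $t$ vertices which meet every edge of $H$
and span exactly one. If $A$ spanned an edge, we could embed $H$ by
sending these vertices into $A$ and the others to common neighbours of
$A$. So $e(G[A])=0$, and extremality forces $Z=\emptyset$ and
$G\cong E_t+E_{n-t}$.
\end{proof}

The exponential term in the bound on $n$ comes only from the use of Lemma
\ref{lem:common} with $j=s$. We have not tried to optimize it.

\end{document}
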